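\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FT}{\mathfrak{T}}
\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\np}{\operatorname{np}}
\newcommand{\en}{\operatorname{en}}
\newcommand{\pr}[1]{\lfloor #1\rfloor}
\newcommand{\half}{\tfrac12}
\newcommand{\Rb}{\R_{\mathsf{br}}}
\newcommand{\Sa}{\SSS_{\mathsf{app}}}

\title{Modularity of Almost-Sure Termination for\\
Left-Linear Confluent Probabilistic Term Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Toyama, Klop, and Barendregt, termination is modular for
left-linear confluent term rewrite systems. We show that this theorem
\emph{fails} for probabilistic rewriting. There is a left-linear confluent
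system with bounded expected runtime that loses almost-sure termination (AST)
when three standard rules for list concatenation are added. We then prove that
AST \emph{is} modular if the systems are also \emph{sequentially collapsing},
which includes all confluent orthogonal systems. For left-linear complete
non-probabilistic components, this condition is also necessary if AST is to
survive the addition of an abbreviation.
\end{abstract}

\section{Introduction}

A property of term rewrite systems (TRSs) is \emph{modular} if it is inherited by
unions of systems over disjoint signatures. Confluence is modular
\cite{ToyamaCR}, whereas termination is not \cite{ToyamaSN}. Termination becomes
modular if one restricts collapsing or duplicating rules
\cite{Rusinowitch,Middeldorp}. A central result that permits both kinds of rules
is due to Toyama, Klop, and Barendregt \cite{TKB}: termination is modular for
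left-linear confluent TRSs. Later, confluence was weakened to the requirement
that no term rewrites to two different variables \cite{SMP}.

Probabilistic TRSs (PTRSs) \cite{BK,BG,ADY} model randomized algorithms on
arbitrary data structures. Here one asks whether evaluation stops with
probability~1 (\emph{almost-sure termination}, AST), whether its expected length
is finite (\emph{positive} AST, PAST), or whether the expected length is bounded
for each start term (\emph{strong} AST, SAST).

The study of modularity for PTRSs was started by Kassing and Giesl \cite{KG25},
who proved that \emph{innermost} AST is modular. They transfer this to full
rewriting by criteria under which the two notions coincide, in particular for
non-overlapping systems that are both left- and right-linear. This leaves open
whether the theorem of \cite{TKB} has a probabilistic counterpart. It would cover
\emph{Las Vegas} programs, whose runtime is random but whose result is not, and it
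would allow overlapping and duplicating rules.

In this paper, we answer this question negatively for AST, PAST, and SAST at once.
The counterexample uses a strong notion of confluence, and one of its two
components is an ordinary TRS. Its cause has no non-probabilistic analogue: a
foreign context can copy the \emph{outcome} of a random experiment and then
choose between the copies. Moreover, we identify a condition on collapsing that
restores modularity of AST, and we show in which sense it is optimal.

We recall PTRSs and modularity in Sect.~\ref{sec:prelim} and give the
counterexample in Sect.~\ref{sec:counter}. Sect.~\ref{sec:seq} introduces
sequentially collapsing systems and presents the modularity theorem.
Sect.~\ref{sec:opt} deals with its optimality. All proofs are in
App.~\ref{app}.

\section{Probabilistic Rewriting and Modularity}\label{sec:prelim}

We use the standard notions of term rewriting \cite{BN}. For positions,
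$\pi\le\tau$ means that $\pi$ is a prefix of $\tau$, and $\pi\parallel\tau$ means
that they are incomparable. A TRS is \emph{complete} if it is terminating and
confluent. We write $\R_1\uplus\R_2$ for the union of two systems over disjoint
signatures.

\begin{theorem}[Modularity for TRSs \cite{ToyamaCR,TKB}]\label{thm:classical}
If the TRSs $\R_1$ and $\R_2$ are confluent, then so is $\R_1\uplus\R_2$. If both
are left-linear and complete, then so is $\R_1\uplus\R_2$.
\end{theorem}

A \emph{PTRS} $\PP$ is a finite set of rules $\ell\to\{p_1:r_1,\dots,p_k:r_k\}$,
where the $p_j>0$ sum to $1$ and each $\ell\to r_j$ is an ordinary rewrite rule.
If $t|_\omega=\ell\sigma$, then
$t\to_\PP\{p_1:t[r_1\sigma]_\omega,\dots,p_k:t[r_k\sigma]_\omega\}$. There is no
restriction on the strategy. We identify $\ell\to r$ with $\ell\to\{1:r\}$, so
that every finite TRS is a PTRS. All systems in this paper are finite.

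The TRS $\np(\PP)$ consists of all rules $\ell\to r_j$. We call $\PP$
\emph{left-linear}, \emph{collapsing}, or \emph{confluent} if $\np(\PP)$ is. We
call $\PP$ \emph{orthogonal} if it is left-linear and its rules do not overlap.
Here a probabilistic rule counts as a single rule, so orthogonality does not imply
confluence.

As in \cite{KDG,KG25}, evaluations are represented by \emph{rewrite sequence
trees} (RSTs). Each node $v$ of an RST $\FT$ carries a probability $p_v$ and a
term $t_v$, and the root has probability $1$. If $v$ has the children
$w_1,\dots,w_k$ with $k\geq1$, then
$t_v\to_\PP\{\frac{p_{w_1}}{p_v}:t_{w_1},\dots,\frac{p_{w_k}}{p_v}:t_{w_k}\}$. So
$\FT$ induces a probability measure on its maximal paths. The expected length of a
path is the sum of the $p_v$ over all inner nodes.

A term $t$ is \emph{AST} if in every RST starting with $t$, almost all paths are
finite. The PTRS $\PP$ is AST if all terms are. It is \emph{PAST} if every RST has
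finite expected length, and \emph{SAST} if for each $t$ these lengths have a
common finite bound. SAST implies PAST, and PAST implies AST. For a TRS, AST is
termination. An AST system is confluent iff every term has exactly one normal
form.

\begin{example}[Orthogonality Is Not Enough]\label{ex:or}
The following adapts Toyama's example \cite{ToyamaSN}. Consider the rule
$\sy g(\sy a,\sy b,x)\to\sy h(\sy g(x,x,x),\dots,\sy g(x,x,x))$, where $\sy h$ has
five arguments. It is orthogonal and innermost terminating, and hence terminating
\cite{ODonnell}. The orthogonal system $\sy{or}(x,y)\to\{\half:x,\half:y\}$ is
SAST. Let $u=\sy{or}(\sy a,\sy b)$. In the union, $\sy g(u,u,u)$ yields five copies
of itself with probability $\frac14$. This is a branching process with mean
$\frac54>1$, so the union is not AST.
\end{example}

Here the result of $\sy{or}(x,y)$ is random. Confluence rules this out, so one
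might expect Thm.~\ref{thm:classical} to extend to confluent PTRSs.

\section{A Counterexample to Modularity}\label{sec:counter}

Let $\Rb$ be the following PTRS, where $i,j,m,n,x,y,z$ are variables.
\begin{align}
\sy w(n,x)&\to\{\half:\sy w(\sy s(n),x),\ \half:x\}\label{r1}\\
\sy w(n,x)&\to\{\half:\sy v(n,x),\ \half:x\}\label{r2}\\
\sy v(n,x)&\to x\label{r3}\\
\sy f(n,x,\sy v(m,y))&\to\sy e(n,m,n,x)\label{r4}\\
\sy e(\sy s(i),\sy s(j),n,x)&\to\sy e(i,j,n,x)\label{r5}\\
\sy e(\sy 0,\sy 0,n,x)&\to\sy c(\sy f(\sy s(n),x,x),\sy f(\sy s(n),x,x),
                                \sy f(\sy s(n),x,x))\label{r6}\\
\sy f(n,x,y)\to\bot\qquad\sy e(i,j,n,x)&\to\bot\qquad\sy c(x,y,z)\to\bot\label{r7}
\end{align}

We call $\sy w$ and $\sy v$ \emph{wrappers}, and their first argument is their
\emph{level}. One can try to \emph{raise} a $\sy w$-wrapper by \eqref{r1} or to
\emph{test} it by \eqref{r2}. In both cases it disappears with probability
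$\half$.

The term $\sy f(n,x,x)$ is an individual of generation $n$ in a branching process.
To reproduce, it must turn the second copy of $x$ into a $\sy v$-wrapper whose
level is exactly $n$. This is checked by \eqref{r4} and \eqref{r5}. Its three
children inherit the first copy of $x$, so a wrapper in this copy should be raised
beforehand.

If $x$ has one wrapper, then this strategy yields $3\cdot\half\cdot\half<1$ useful
children on average. Two nested wrappers give two attempts at the test. But then
both have to be raised, and on average at most $3\cdot\frac14<1$ children receive
both. In fact, no start term and no strategy can sustain the process. The proof
uses an interpretation whose expected value decreases in every step, as in
\cite{BG,ADY}.

\begin{theorem}[Properties of $\Rb$]\label{thm:R}
$\Rb$ is left-linear, confluent, and SAST.
\end{theorem}

Moreover, every term can be rewritten to its unique normal form with probability
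$1$ in a bounded number of steps. So $\Rb$ is also confluent in the sense of
joinability of distributions \cite{DM}.

The second system $\Sa$ has three familiar rules for list concatenation:
\[
\sy{twice}(x)\to x\mathbin{@}x\qquad\quad
x\mathbin{@}\sy{nil}\to x\qquad\quad
\sy{nil}\mathbin{@}x\to x
\]
It is left-linear and terminating. Its only critical pair is trivial, so it is
complete.

\begin{example}[Two Tests for One Raise]\label{ex:main}
Let $\overline n=\sy s^n(\sy 0)$, $W_n=\sy w(\overline n,\sy{nil})$, and
$T_n=\sy{twice}(W_n)$. In $\sy f(\overline n,T_n,T_n)$, we rewrite the last
argument to $W_n\mathbin{@}W_n$ and test the two wrappers one after the other.
With probability $\frac34$, one test succeeds. We reduce the other wrapper to
$\sy{nil}$, whereupon $@$ collapses to $\sy v(\overline n,\sy{nil})$. The inherited
copy of $T_n$ still has only one wrapper, and we raise it with probability $\half$.
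So with probability $\frac38$, we obtain three copies of
$\sy f(\overline{n+1},T_{n+1},T_{n+1})$. This branching process has mean
$\frac98>1$.
\end{example}

\begin{theorem}[Non-Modularity]\label{thm:counter}
$\Rb\uplus\Sa$ is not AST. Hence, none of AST, PAST, and SAST is modular for
left-linear confluent PTRSs.
\end{theorem}

Confluent systems cannot rewrite a term to two different variables, so the
probabilistic analogue of \cite{SMP} fails as well. It is instructive to see which
classical argument breaks down. Without probabilities, a foreign choice between
collapsing contexts can be imitated by piling them up and deleting the unwanted
ones \cite{Marchiori}. But the two wrappers of a pile have to be raised
independently, whereas $\sy{twice}$ copies a wrapper \emph{after} it was raised.

\section{Sequentially Collapsing Systems}\label{sec:seq}

Ex.~\ref{ex:main} relies on the fact that either argument of $@$ can move to the
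root. To exclude this, we mark one position of a term and follow it through a
reduction.

Consider a step $t\to t'$ at the position $\omega$ with a left-linear rule
$\ell\to r$. A position $\pi$ of $t$ is \emph{passive} if $\pi\parallel\omega$, or
if $\pi=\omega.\rho.\tau$ where $\ell|_\rho$ is a variable $x$. In the first case,
its only \emph{descendant} is $\pi$. In the second case, its descendants are the
positions $\omega.\rho'.\tau$ with $r|_{\rho'}=x$. Distinct descendants of $\pi$ are
parallel and carry the subterm $t|_\pi$. Each position of $t'$ descends from at
most one position of $t$. A position that is neither passive nor $\le\omega$ is an
\emph{inner pattern position} of the redex.

\begin{definition}[Exposable Positions, Sequentially Collapsing]
Let $\TT$ be a left-linear TRS. We write $(t,\pi)\leadsto(t',\pi')$ if $\pi'$ is a
descendant of $\pi$ for a step $t\to_\TT t'$. A position $\pi$ of $t$ is
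\emph{exposable} if $(t,\pi)\leadsto^*(t|_\pi,\varepsilon)$, and $X(t)$ is the set
of these positions. $\TT$ is \emph{sequentially collapsing} (SC) if no set $X(t)$
contains two parallel positions. For a PTRS $\PP$, these notions refer to
$\np(\PP)$.
\end{definition}

Exposable positions play the role of the \emph{essential subterms} of \cite{TKB}.
Restrictions on the way in which a term may collapse also appear in
\cite{Gramlich,SMP}. The TRS $\Sa$ is not SC, since
$X(\sy{nil}\mathbin{@}\sy{nil})=\{\varepsilon,1,2\}$. However, many systems are.

\begin{lemma}[Examples of SC Systems]\label{lem:examples}
The following PTRSs are SC: (a) all left-linear non-collapsing PTRSs, (b) all
confluent orthogonal PTRSs, and (c) $\Rb$.
\end{lemma}

So in the counterexample, only the non-probabilistic component violates SC. In
contrast to AST, this property is modular for left-linear confluent systems.

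\begin{theorem}[Modularity of SC]\label{thm:SC}
If $\PP_1$ and $\PP_2$ are left-linear, confluent, and SC, then so is
$\PP_1\uplus\PP_2$.
\end{theorem}

We call the symbols of $\PP_1$ \emph{black} and those of $\PP_2$ \emph{white}. A
term has the color of its root symbol, and variables have no color. In an SC
union, a white term has at most one topmost black subterm that can ever reach its
root. Thus, we can erase the white material without guessing the outcome of any
future random choice.

\begin{definition}[Entry, Projection]\label{def:proj}
The \emph{entry} $\en(t)$ is the least position in $X(t)$ with a black symbol, if
there is one. Let $z$ be a fixed variable. The \emph{projection} of $t$ is
\[
\pr t=\begin{cases}
f(\pr{t_1},\dots,\pr{t_k})&\text{if $t=f(t_1,\dots,t_k)$ is black,}\\
\pr{t|_{\en(t)}}&\text{if $t$ is not black and has an entry,}\\
z&\text{otherwise.}
\end{cases}
\]
\end{definition}

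\begin{example}[Projection]
Let $\PP_1=\Rb$, and let $\PP_2$ have the rules $\sy{if}(\sy{true},x,y)\to x$ and
$\sy{if}(\sy{false},x,y)\to y$. The term
$a=\sy{if}(\sy{true},\sy w(\sy 0,\sy{true}),\sy v(\sy 0,\sy{false}))$ has
$X(a)=\{\varepsilon,2,2.2\}$ and $\en(a)=2$. Hence
$\pr{\sy f(\sy 0,a,\sy{false})}=\sy f(\sy 0,\sy w(\sy 0,z),z)$. A step at $\sy w$
becomes a step of the projection, although $\sy w$ is still hidden below $\sy{if}$.
Steps at $\sy v$ or $\sy{if}$ do not change the projection.
\end{example}

A step is a \emph{top step} if all symbols at and above its position are black. We
show that every step either leaves the projection unchanged or is mapped to one
$\PP_1$-step \emph{with the same probabilities}, and that the latter holds for all
top steps. Hence, almost surely there are only finitely many top steps. The
remaining steps take place in terms with fewer color changes, where induction
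applies. A similar separation of two kinds of steps is used in the P-partition
lemma of \cite{KG23}.

\begin{theorem}[Modularity of AST]\label{thm:AST}
Let $\PP_1$ and $\PP_2$ be left-linear, confluent, and SC. Then $\PP_1\uplus\PP_2$
is AST iff both $\PP_1$ and $\PP_2$ are AST.
\end{theorem}

By Thm.~\ref{thm:SC}, this extends to any finite number of components. Together
with Lemma~\ref{lem:examples}, we obtain a criterion that needs no
right-linearity. By Ex.~\ref{ex:or}, confluence cannot be omitted here.

\begin{corollary}[Orthogonal Systems]
AST is modular for confluent orthogonal PTRSs.
\end{corollary}

\section{Optimality of the Criterion}\label{sec:opt}

Now we show that $\Sa$ is not an isolated example. A left-linear TRS has a
\emph{fork} if there is a step $t\to t'$ where some position of $t$ has two
distinct descendants in $X(t')$. For instance,
$\sy{twice}(\sy{nil})\to\sy{nil}\mathbin{@}\sy{nil}$ is a fork of $\Sa$. So
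Thm.~\ref{thm:counter} is an instance of the following lemma.

\begin{lemma}[Fork Lemma]\label{lem:fork}
If a left-linear TRS $\SSS$ has a fork, then $\Rb\uplus\SSS$ is not AST.
\end{lemma}

A system that is not SC may lack a fork merely because it has no suitable copying
rule. But such a rule can be supplied by an explicit definition. An
\emph{abbreviation} for $\SSS$ is a rule $\sy d(x_1,\dots,x_k)\to r$, where $\sy d$
is a fresh symbol and $r$ is a term over the signature of $\SSS$ whose variables
are exactly the distinct variables $x_1,\dots,x_k$. Adding it preserves
left-linearity and completeness.

\begin{theorem}[Characterization]\label{thm:char}
For a left-linear complete TRS $\SSS$, the following are equivalent, where $\SSS'$
ranges over all extensions of $\SSS$ by an abbreviation.
\begin{itemize}
\item[(a)] $\SSS$ is SC.
\item[(b)] $\PP\uplus\SSS'$ is AST for all $\SSS'$ and all PTRSs $\PP$ that are
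left-linear, confluent, SC, and AST.
\item[(c)] $\Rb\uplus\SSS'$ is AST for all $\SSS'$.
\end{itemize}
\end{theorem}

\section{Conclusion}

We showed that the theorem of Toyama, Klop, and Barendregt does not extend to AST,
PAST, or SAST, even if one component is non-probabilistic. For AST, modularity is
recovered for sequentially collapsing systems, and in particular for confluent
orthogonal ones. Among left-linear complete TRSs, the single system $\Rb$ detects
every violation of this condition, up to one abbreviation.

Two questions remain open. We do not know whether Thm.~\ref{thm:AST} also holds
for PAST or SAST. Moreover, if one does not ask for stability under abbreviations,
then it may be possible to weaken SC to the absence of forks.

\appendix
\section{Proofs}\label{app}

We first treat the counterexample. Then we establish the basic properties of
exposable positions and use them for the two modularity theorems and for the
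characterization.

\subsection{The Counterexample}

The \emph{value} $|t|\in\mathbb N$ of a term over the signature of $\Rb$ is defined
by $|\sy s(t)|=|t|+1$, $|\sy w(m,t)|=|\sy v(m,t)|=|t|$, and $|t|=0$ otherwise.
Every rewrite step preserves the value.

The \emph{spine} of $t$ lists the wrappers at its top. For $g\in\{\sy w,\sy v\}$,
the spine of $g(m,t)$ is the pair $(g,|m|)$ followed by the spine of $t$. All other
terms have an empty spine. A \emph{spine step} applies \eqref{r1}, \eqref{r2}, or
\eqref{r3} to one of the listed wrappers. No other step changes the spine, because
values are preserved and a term whose root is not a wrapper never acquires such a
root.

For every $k\in\mathbb N$, we assign two weights to the elements of a spine:
\[
\begin{array}{ll}
\alpha_k(\sy w,l)=2^{l-k-1}\text{ if }l\le k,\qquad\qquad&
\beta_k(\sy w,l)=12\cdot2^{l-k},\\[2pt]
\alpha_k(\sy v,l)=1\text{ if }l=k,&
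\beta_k(\sy v,l)=24\cdot2^{l-k}\text{ if }l\ge k.
\end{array}
\]
In all remaining cases, the weight is $0$. If $t$ has the spine $g_1,\dots,g_d$,
let
\[
A_k(t)=\min\Bigl(1,\sum_{i}\alpha_k(g_i)\Bigr)\qquad\text{and}\qquad
B_k(t)=\prod_{i}\bigl(1+\beta_k(g_i)\bigr).
\]
Intuitively, $A_k(t)$ bounds the probability of passing the test of generation
$k$, and $B_k(t)$ measures the worth of $t$ for the generations from $k$ on.

\begin{lemma}[Weights]\label{lem:weights}
For all $k\in\mathbb N$ and all terms $t$, we have the following.
\begin{itemize}
\item[(a)] If $t\to_{\Rb}\{p_j:t_j\}_j$, then $\sum_jp_jA_k(t_j)\le A_k(t)$ and
$\sum_jp_jB_k(t_j)\le B_k(t)$.
\item[(b)] $A_k(t)\cdot B_{k+1}(t)\le\frac7{24}\,(B_k(t)-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Only spine steps matter. Rule \eqref{r3} deletes an element. Rules \eqref{r1}
and \eqref{r2} delete an element $g=(\sy w,l)$ with probability $\half$, and
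otherwise they replace it by $g'=(\sy w,l+1)$ or $g'=(\sy v,l)$, respectively. In
both cases, $\half\alpha_k(g')\le\alpha_k(g)$ and $\half\beta_k(g')\le\beta_k(g)$.
The claim follows since $\min(1,\cdot)$ is concave and monotonic, and $B_k$ is
affine and monotonic in each weight.

(b) Let $a_i=\alpha_k(g_i)$, $b_i=\beta_k(g_i)$, and $b_i'=\beta_{k+1}(g_i)$. Then
\[
a_i\le b_i/24,\qquad b_i'\le b_i/2,\qquad a_i\,b_i'\le b_i/4 .
\]
For the last inequality, note that $a_i\le\half$ for a $\sy w$-element, and that
$a_i>0$ implies $b_i'=0$ for a $\sy v$-element. Write $B_k(t)-1=E_1+E$, where
$E_1=\sum_ib_i$ and $E$ is the sum of all products of at least two $b_i$ with
distinct indices. Then $B_{k+1}(t)\le1+\sum_ib_i'+E/4$ and
$\sum_{i\ne j}b_ib_j\le2E$. Using both bounds in the definition of $A_k$, we get
\begin{align*}
A_k(t)\,B_{k+1}(t)
&\le\sum_ia_i+\sum_ia_ib_i'+\sum_{i\ne j}a_ib_j'+\frac E4\\
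&\le\frac{E_1}{24}+\frac{E_1}4+\frac{2E}{48}+\frac E4
 \;=\;\frac7{24}\,(E_1+E).\tag*{\qed}
\end{align*}
\end{proof}

\begin{proof}[of Thm.~\ref{thm:R}]
Left-linearity is obvious.

\smallskip\noindent\emph{Confluence:}
Let $t{\downarrow}$ result from $t$ by replacing each wrapper term by its second
argument and each term with the root $\sy f$, $\sy e$, or $\sy c$ by $\bot$. Every
step preserves $t{\downarrow}$. Moreover, $t$ reaches $t{\downarrow}$ by
\eqref{r2}, \eqref{r3}, and \eqref{r7}, whatever the random outcomes are. This
proves confluence.

\smallskip\noindent\emph{SAST:}
We define an interpretation $H$ with non-negative real values. It is $0$ on
variables and constants. In the following, $i,j,m,n,x,y,z$ denote terms, $k=|n|$,
and $\delta_{a,b}$ is $1$ if $a=b$ and $0$ otherwise. With
\[
K(n,x)=1+H(n)+H(x)\qquad\text{and}\qquad V_k(x)=3(k+7)\,B_{k+1}(x),
\]
we set
\begin{align*}
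H(\sy s(x))&=H(x)\\
H(\sy c(x,y,z))&=1+H(x)+H(y)+H(z)\\
H(\sy v(m,x))&=1+H(m)+H(x)\\
H(\sy w(m,x))&=2+H(m)+H(x)\\
H(\sy f(n,x,y))&=H(y)+K(n,x)\cdot\bigl(k+2+A_k(y)\,V_k(x)\bigr)\\
H(\sy e(i,j,n,x))&=H(i)+H(j)+|i|+K(n,x)\cdot\bigl(1+\delta_{|i|,|j|}\,V_k(x)\bigr).
\end{align*}
A spine step does not increase $H$ for any of its outcomes. We claim that
\begin{equation}\label{eq:rank}
t\to_{\Rb}\{p_h:t_h\}_h\quad\text{implies}\quad\sum_hp_hH(t_h)\le H(t)-1 .
\end{equation}
Summing \eqref{eq:rank} over the inner nodes up to any given depth shows that every
RST starting with $t$ has expected length at most $H(t)$. So it remains to prove
\eqref{eq:rank}. We use induction on the position of the step.

\smallskip\noindent\emph{Root steps.}
For \eqref{r1}, \eqref{r2}, \eqref{r3}, \eqref{r5}, and \eqref{r7}, the claim is
immediate. Let $K=K(n,x)=K(\sy s(n),x)$. For \eqref{r4}, we have
$A_k(\sy v(m,y))\ge\delta_{k,|m|}$. So the decrease is at least
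$1+K(k+1)-H(n)-k\ge1$. For \eqref{r6}, Lemma~\ref{lem:weights}(b) and
$\frac{21}8(k+8)\le3(k+7)$ yield
\begin{align*}
3A_{k+1}(x)\,V_{k+1}(x)&=9(k+8)\,A_{k+1}(x)\,B_{k+2}(x)\\
&\le3(k+7)\,(B_{k+1}(x)-1)\;=\;V_k(x)-3(k+7).
\end{align*}
As $H(x)\le K-1$, the right-hand side of \eqref{r6} has the interpretation
\[
1+3H(x)+K\bigl(3(k+3)+3A_{k+1}(x)V_{k+1}(x)\bigr)\;\le\;K\,V_k(x)-2 .
\]
The left-hand side has the interpretation $K(1+V_k(x))$, so \eqref{eq:rank} holds.

\smallskip\noindent\emph{Steps in an argument.}
Recall that values do not change. For the arguments of $\sy s,\sy c,\sy v,\sy w$
and the first two arguments of $\sy e$, the induction hypothesis applies directly.
For the argument $y$ of $\sy f$, we use Lemma~\ref{lem:weights}(a) in addition.

Finally, consider a step in the argument $n$ or $x$ of $\sy f$ or $\sy e$. Up to an
unchanged summand, $H(t)$ has the form $K\cdot M$ with $K=K(n,x)$. Here $M\ge1$ is a
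monotonic affine function of $B_{k+1}(x)$. Let $K_h$ and $M_h\geq1$ be the
corresponding numbers for $t_h$. Then $\sum_hp_hK_h\le K-1$ by induction, and
$\sum_hp_hM_h\le M$ by Lemma~\ref{lem:weights}(a). If $M_h=M$ for all $h$, we are
done. Otherwise, the step is a spine step of $x$. Then $K_h\le K$ for all $h$, and
\[
\sum_hp_hK_hM_h=K\sum_hp_hM_h-\sum_hp_h(K-K_h)M_h\le KM-1.\tag*{\qed}
\]
\end{proof}

\begin{proof}[of Lemma~\ref{lem:fork} and Thm.~\ref{thm:counter}]
Let $t\to_\SSS t'$, let $\pi$ have the distinct descendants $\pi_1,\pi_2\in X(t')$,
and let $u=t|_\pi$. We define
\[
W_n=\sy w(\overline n,u),\quad U_n=\sy v(\overline n,u),\quad T_n=t[W_n]_\pi,\quad
F_n=\sy f(\overline n,T_n,T_n).
\]
Both $W_n$ and $U_n$ can be rewritten to $u$ with certainty by \eqref{r2} and
\eqref{r3}. We call this \emph{discarding}. A \emph{round} rewrites $F_n$ as
follows.
\begin{enumerate}
\item In the last argument, perform the step $t\to t'$. It is still applicable,
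since $\pi$ is passive and $\SSS$ is left-linear. Discard all copies of $W_n$
except those at $\pi_1$ and $\pi_2$.
\item Apply \eqref{r2} at $\pi_1$. If this yields $U_n$, then discard the wrapper at
$\pi_2$. Otherwise, apply \eqref{r2} at $\pi_2$. With probability $\frac34$, the last
argument is now $t'[U_n]_{\pi_i}$ for some $i$.
\item Follow a sequence $(t',\pi_i)\leadsto^*(u,\varepsilon)$. After each step,
discard all copies of $U_n$ except the one at the marked position. This turns the
last argument into $U_n$.
\item Apply \eqref{r4} and then $n$ times \eqref{r5} to reach
$\sy e(\sy 0,\sy 0,\overline n,T_n)$.
\item Apply \eqref{r1} to the wrapper in $T_n$. With probability $\half$, this yields
$T_{n+1}$. Then \eqref{r6} gives $\sy c(F_{n+1},F_{n+1},F_{n+1})$.
\end{enumerate}
If 2 or 5 fails, we rewrite the individual to $\bot$ by \eqref{r7}. Starting with
$F_0$, we perform rounds on the pending individuals one at a time. Each round is
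finite, and it changes their number by $+2$ with probability $\frac38$ and by $-1$
with probability $\frac58$. This random walk has the drift $\frac18>0$. So with
positive probability it never reaches $0$, and the RST is not AST.

Thm.~\ref{thm:counter} follows, because $\Sa$ has a fork, and both $\Rb$ and $\Sa$
are left-linear, confluent, and SAST.\qed
\end{proof}

\subsection{Exposable Positions}

In this subsection, $\TT$ is a left-linear confluent TRS. The next lemma states
that exposability is lost only if the position is consumed by a redex pattern.

\begin{lemma}[Persistence Lemma]\label{lem:persist}
Let $t\to_\TT t'$ at the position $\omega$.
\begin{itemize}
\item[(a)] If $\pi\le\omega$, then $\pi\in X(t)$ iff $\pi\in X(t')$.
\item[(b)] If $\pi$ is passive, then $\pi\in X(t)$ iff some descendant of $\pi$ is
in $X(t')$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\square$ and $\circ$ be fresh variables. For a term $u$ without them, a
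\emph{replacement} changes one occurrence of $\square$ to $\circ$ or to $u$. Let
$\to_u$ be the union of $\to_\TT$ and the replacements. We say that $s$
\emph{releases} $u$ if $s\to_u^*\circ$. Let $s^u$ result from $s$ by substituting
$u$ for $\square$ and $\circ$.

\smallskip\noindent\emph{1. The term $s$ releases $u$ iff some position of $\square$
or $\circ$ in $s$ is in $X(s^u)$.}
For ``if'', we may assume that the occurrence is a $\square$ and that $s$ contains no
$\circ$; this is the only case needed below. Follow the $\leadsto$-sequence, and
before each step replace all unmarked occurrences of $\square$ by $u$. The step is
applicable by left-linearity. At the end, replace $\square$ by $\circ$. For ``only
if'', we use induction on the length of $s\to_u^*\circ$, for arbitrary $s$. A
replacement does not change $s^u$ and creates no new position of $\square$ or
$\circ$. After a $\TT$-step, each occurrence of $\square$ or $\circ$ descends from
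such an occurrence, which gives a $\leadsto$-step on the instances.

\smallskip\noindent\emph{2. If $s\to_\TT s'$, then $s$ releases $u$ iff $s'$ does.}
The direction ``if'' is trivial. By left-linearity, a peak of a $\TT$-step and a
replacement is closed by the same $\TT$-step and by replacements at the
descendants. So $\to_\TT$ commutes with the replacements. It also commutes with
itself, and hence with $\to_u$. Therefore $s\to_u^*\circ$ implies
$s'\to_u^*s''$ and $\circ\to_\TT^*s''$ for some $s''$. Thus $s''=\circ$.

\smallskip\noindent\emph{3. If $u\to_\TT u'$, then $s$ releases $u$ iff $s$ releases
$u'$.}
Again, ``if'' is trivial. For ``only if'', we use induction on the length of
$s\to_us_1\to_u^*\circ$. By the induction hypothesis, $s_1$ releases $u'$. If the
first step inserts $u$, then $s\to_{u'}s_1'$ and $s_1\to_\TT s_1'$ for some $s_1'$,
and $s_1'$ releases $u'$ by 2. Otherwise, we have $s\to_{u'}s_1$.

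\smallskip
Now let $s=t[\square]_\pi$ and $u=t|_\pi$. Claim (a) follows from 1 and 3. In (b),
the step can also be performed on $s$. It yields a term $s'$ with $(s')^u=t'$ that
has $\square$ exactly at the descendants of $\pi$. So (b) follows from 1 and~2.\qed
\end{proof}

We call a set of positions a \emph{chain} if it contains no two parallel positions.

\begin{lemma}[Subterm Lemma]\label{lem:sub}
Let $X(t')$ be a chain for all $t'$ with $t\to_\TT^*t'$, and let $\pi\in X(t)$. Then
$\pi.\tau\in X(t)$ iff $\tau\in X(t|_\pi)$.
\end{lemma}

\begin{proof}
We use induction on the length of $(t,\pi)\leadsto^*(t|_\pi,\varepsilon)$. The base
case is trivial. Let the first step be $(t,\pi)\leadsto(t',\pi')$. By
Lemma~\ref{lem:persist}(b), we have $\pi.\tau\in X(t)$ iff $\pi''.\tau\in X(t')$ for
a descendant $\pi''$ of $\pi$. Distinct descendants are parallel and $\pi'\in X(t')$,
so only $\pi''=\pi'$ is possible. Now the induction hypothesis applies.\qed
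\end{proof}

\begin{proof}[of Lemma~\ref{lem:examples}]
(a) Only a collapsing rule can move a passive position to the root. Thus
$X(t)=\{\varepsilon\}$ for all $t$.

(b) First we show that an inner pattern position $\tau$ of a redex is not
exposable. Consider a step $(t,\tau)\leadsto(t',\tau')$. It cannot contract this
redex, since only one rule matches there and $\tau$ is not passive for it. As there
are no overlaps, the step is parallel to the redex, or in one of its variables, or
the position of the redex is passive. By left-linearity, $\tau'$ is again an inner
pattern position of a redex. So the root is never reached.

Now assume that $\pi,\tau\in X(t)$ are parallel, where the sequence
$(t,\pi)\leadsto^*(t|_\pi,\varepsilon)$ is as short as possible among all such
situations. It is not empty, so let $(t,\pi)\leadsto(t',\pi')$ be its first step, at
the position $\omega$. By the above, $\tau\le\omega$ or $\tau$ is passive. By
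Lemma~\ref{lem:persist}, $X(t')$ contains $\tau$ or a descendant of $\tau$,
respectively. This position is parallel to $\pi'$, which contradicts minimality.

(c) Call $\pi$ a \emph{spine position} if $\pi=2.\cdots.2$ (possibly
$\pi=\varepsilon$) and all symbols strictly above $\pi$ are wrappers. Inspection of
the rules shows that if $(t,\pi)\leadsto(t',\pi')$ and $\pi'$ is a spine position,
then so is $\pi$. Hence $X(t)$ consists of spine positions, and these form a
chain.\qed
\end{proof}

\subsection{Modularity of Sequential Collapsing}

Let $\PP_1$ and $\PP_2$ be left-linear, confluent, and SC. The TRS
$\TT=\np(\PP_1\uplus\PP_2)$ is left-linear, and it is confluent by
Thm.~\ref{thm:classical}. So the previous lemmas apply to it.

A \emph{layer root} of $t$ is a position with a black symbol that is $\varepsilon$
or has a white parent. An inner pattern position is never a layer root.

\begin{lemma}[Layer Roots]\label{lem:layer}
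\begin{itemize}
\item[(a)] Let $t\to_\TT t'$ at $\omega$, and let $\rho'\in X(t')$ be a layer root of
$t'$. Then $t$ has a layer root $\rho\in X(t)$ such that either
$\rho'=\rho\le\omega$, or $\rho'$ is a descendant of $\rho$.
\item[(b)] If $\pi\in X(t)$ carries a black symbol, then there is a layer root
$\rho\in X(t)$ with $\rho\le\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\rho'<\omega$, or if $\rho'=\omega$ and the rule is black, then $\rho'$ is also
a layer root of $t$, and we use Lemma~\ref{lem:persist}(a). Otherwise, $\rho'$ is not
a non-variable position of the right-hand side, since such a position is white or
has a black parent. So $\rho'$ descends from a position $\rho$, which is black and in
$X(t)$. The parents of $\rho$ and $\rho'$ carry the same symbol, unless $\rho$ is the
position of a variable of the left-hand side. In that case the rule is white,
because otherwise $\rho'$ would have a black parent or equal $\omega$. So $\rho$ is a
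layer root.

(b) We use induction on the length of $(t,\pi)\leadsto^*(t|_\pi,\varepsilon)$. If it
is $0$, take $\rho=\varepsilon$. If the first step leads to $(t',\pi')$, then there is a
layer root $\rho'\in X(t')$ with $\rho'\le\pi'$. The position $\rho$ from (a) satisfies
$\rho\le\pi$.\qed
\end{proof}

The \emph{rank} of a term is the largest number of maximal single-colored blocks of
symbols on a path from its root to a leaf. Rewriting does not increase the rank.
For $n\ge1$, let $M_n$ consist of the black terms of rank at most $n$ and of all
terms of rank less than $n$. This set is closed under subterms and under rewriting,
and its non-black members have rank less than $n$.

For the next three lemmas, we fix $n$ and \emph{assume that $X(t)$ is a chain for
all terms $t$ of rank less than $n$}. Then Def.~\ref{def:proj} is meaningful on
$M_n$. A black term has the entry $\varepsilon$. By Lemma~\ref{lem:layer}(b), every
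entry is a layer root.

\begin{lemma}[Entry Lemma]\label{lem:entry}
Let $t\in M_n$ be non-black, and let $t\to_\TT t'$ at $\omega$.
\begin{itemize}
\item[(a)] Let $\eta=\en(t)$ exist, let $\eta\le\omega$, and let $b'=t'|_\eta$. Then
\[
X(t')=\{\pi\in X(t)\mid\pi<\eta\}\cup\{\eta.\tau\mid\tau\in X(b')\}.
\]
So $t'$ has an entry iff $b'$ has one, and then $\en(t')=\eta.\en(b')$.
\item[(b)] In all other cases, $t'$ has an entry iff $t$ has one, and then $\en(t')$
is a descendant of $\en(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:persist}(a), $X(t)$ and $X(t')$ agree on all positions
$\le\eta$. Those that are $<\eta$ and exposable are not black. The term $t'$ and its
reducts have rank less than $n$. So $X(t')$ is a chain that contains $\eta$, and
Lemma~\ref{lem:sub} describes its part below $\eta$.

(b) Let $\eta'=\en(t')$ exist, and take $\rho$ for $\eta'$ from
Lemma~\ref{lem:layer}(a). Then $\eta=\en(t)$ exists and $\eta\le\rho$. Since we are not
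in case (a), $\rho\le\omega$ is impossible. So $\eta'$ is a descendant of $\rho$.

Conversely, let $\eta=\en(t)$ exist. It is a layer root with $\eta\not\le\omega$, and
hence it is passive. By Lemma~\ref{lem:persist}(b), it has a descendant
$\eta''\in X(t')$. So $\eta'$ exists and $\eta'\le\eta''$. As $\eta'$ descends from $\rho$
and $\eta''$ descends from $\eta$, this implies $\rho\le\eta$. Thus $\rho=\eta$.\qed
\end{proof}

\begin{lemma}[Projection Lemma]\label{lem:proj}
Let $t\in M_n$ and $t\to_{\PP_1\uplus\PP_2}\{p_j:t_j\}_j$. Then $\pr{t_j}=\pr t$ for
all $j$, or $\pr t\to_{\PP_1}\{p_j:\pr{t_j}\}_j$. The latter holds for every top
step.
\end{lemma}

\begin{proof}
We use induction on $t$. Let $t$ be black. For a step in an argument, we apply the
induction hypothesis. For a root step with $t=\ell\sigma$, let
$\sigma'(x)=\pr{x\sigma}$. Then $\pr t=\ell\sigma'$ and $\pr{r_j\sigma}=r_j\sigma'$, so
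the same rule applies to $\pr t$.

Let $t$ be non-black. Then the step is not a top step. The case distinction of
Lemma~\ref{lem:entry} depends only on $t$ and the position of the step, and not on
$j$. In case (a), we have $\pr t=\pr{t|_\eta}$ and $\pr{t_j}=\pr{t_j|_\eta}$, and we
apply the induction hypothesis to $t|_\eta$. In case (b), we have $\pr{t_j}=\pr t$,
since a descendant carries the same subterm.\qed
\end{proof}

Next we project marked positions as well. For $t\in M_n$, the partial map
$\iota(t,\cdot)$ from the positions of $t$ to those of $\pr t$ is defined as follows.
\begin{itemize}
\item If $t=f(t_1,\dots,t_k)$ is black, then $\iota(t,\varepsilon)=\varepsilon$ and
$\iota(t,i.\tau)=i.\iota(t_i,\tau)$.
\item If $t$ is not black and has the entry $\eta$, then
$\iota(t,\eta.\tau)=\iota(t|_\eta,\tau)$.
\item For all other positions $\pi$ of a non-black term $t$, we set
$\iota(t,\pi)=\varepsilon$ if $\pi\in X(t)$. Otherwise, $\iota(t,\pi)$ is undefined.
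\end{itemize}

\begin{lemma}[Projection of Positions]\label{lem:iota}
Let $t\in M_n$.
\begin{itemize}
\item[(a)] Let $(t,\pi)\leadsto(t',\pi')$, and let $\iota(t',\pi')$ be defined. Then
$\iota(t,\pi)$ is defined, and the pair $(\pr t,\iota(t,\pi))$ is equal to
$(\pr{t'},\iota(t',\pi'))$ or reaches it by one $\leadsto$-step of $\np(\PP_1)$.
\item[(b)] If $\pi\parallel\tau$ and both $\iota(t,\pi)$ and $\iota(t,\tau)$ are defined,
then they are parallel.
\end{itemize}
\end{lemma}

\begin{proof}
Both parts are shown by induction on $t$.

(a) Let the step be at $\omega$. First let $t$ be black. If $\omega$ and $\pi$ lie in
the same argument, we use the induction hypothesis. If they lie in different
arguments, then $\iota(t,\pi)=\iota(t',\pi')$. The projected step, if there is one, is
parallel to this position. If $\omega=\varepsilon$, then $\pi=\rho.\chi$ and
$\pi'=\rho'.\chi$ with $\ell|_\rho=r|_{\rho'}=x$. Their images are
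$\rho.\iota(x\sigma,\chi)$ and $\rho'.\iota(x\sigma,\chi)$, as required.

Now let $t$ be non-black, and consider case (a) of Lemma~\ref{lem:entry}. As $\pi$ is
passive, we have $\pi\parallel\eta$ or $\pi>\eta$. If $\pi\parallel\eta$, then
$\pi'=\pi$ is not below $\en(t')$. Since $\iota(t',\pi')$ is defined, $X(t')$ contains
the parallel positions $\pi'$ and $\eta$, which is impossible. So $\pi=\eta.\chi$ and
$\pi'=\eta.\chi'$ with $(t|_\eta,\chi)\leadsto(b',\chi')$. The description of $X(t')$ in
Lemma~\ref{lem:entry}(a) gives $\iota(t',\pi')=\iota(b',\chi')$. Hence, the induction
hypothesis for $t|_\eta$ applies.

In case (b) of Lemma~\ref{lem:entry}, we have $\pr t=\pr{t'}$. If
$\pi'=\en(t').\chi$, then $\pi=\en(t).\chi$, and both have the image
$\iota(t|_{\en(t)},\chi)$. Otherwise, $\pi'\in X(t')$ and $\iota(t',\pi')=\varepsilon$.
Then $\pi\in X(t)$. If we had $\pi\ge\en(t)$, then $\pi'$ would lie at or below a
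descendant of $\en(t)$ other than $\en(t')$. It would be parallel to $\en(t')$, which
is impossible as $X(t')$ is a chain. So $\iota(t,\pi)=\varepsilon$.

(b) For black $t$, this is clear from the induction hypothesis. Let $t$ be
non-black. If both positions are $\ge\en(t)$, we use the induction hypothesis again.
Otherwise one of them, say $\pi$, is in $X(t)$ and is not $\ge\en(t)$. Since $X(t)$ is
a chain, $\tau\notin X(t)$. So $\tau\ge\en(t)$. But then $\pi<\en(t)\le\tau$, which
contradicts $\pi\parallel\tau$.\qed
\end{proof}

\begin{proof}[of Thm.~\ref{thm:SC}]
It remains to show that $X(t)$ is always a chain. We use induction on the rank $n$
of $t$. The case $n=0$ is trivial. Otherwise, we may assume by symmetry that $t$ is
black, and the induction hypothesis is the assumption of the last three lemmas.

Let $\pi\in X(t)$. We apply Lemma~\ref{lem:iota}(a) backwards along
$(t,\pi)\leadsto^*(t|_\pi,\varepsilon)$, starting from
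$\iota(t|_\pi,\varepsilon)=\varepsilon$. This shows that $\iota(t,\pi)$ is defined and
exposable in $\pr t$ w.r.t.\ $\PP_1$. So by Lemma~\ref{lem:iota}(b), two parallel
positions in $X(t)$ would contradict the fact that $\PP_1$ is SC.\qed
\end{proof}

In particular, Lemma~\ref{lem:proj} now holds for all terms.

\subsection{Modularity of Almost-Sure Termination}

The image of an RST under the projection need not be an RST, because steps may
depend on random outcomes that are invisible in the projection. The following lemma
shows that this does no harm.

\begin{lemma}[Stuttering Lemma]\label{lem:stutter}
Let $\FT$ be an RST, let $N$ be a set of its inner nodes, let $\PP$ be a PTRS, and
let $\varphi$ map the nodes of $\FT$ to terms. Assume that for every inner node $v$
with the children $w_1,\dots,w_k$, we have
$\varphi(v)\to_\PP\{\frac{p_{w_j}}{p_v}:\varphi(w_j)\}_j$ if $v\in N$, and
$\varphi(w_j)=\varphi(v)$ for all $j$ otherwise. If the image of the root is AST
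w.r.t.\ $\PP$, then almost all paths of $\FT$ contain only finitely many nodes from
$N$.
\end{lemma}

\begin{proof}
Let $h_0(s)=1$. Let $h_{k+1}(s)$ be the maximum of $\sum_jp_jh_k(s_j)$ over the
finitely many steps $s\to_\PP\{p_j:s_j\}_j$, and $0$ if $s$ is a normal form. An
induction on $d$ shows that a random path from $v$ has at least $k$ nodes of $N$
among its first $d$ nodes with probability at most $h_k(\varphi(v))$. The sequence
$h_k(s)$ is non-increasing in $k$, and we denote its limit by $h(s)$. It suffices to
show that $h(s)=0$ if $s$ is AST.

As the maxima are finite, every reducible term $s'$ has a step with
$h(s')=\sum_jp_jh(s_j')$. Consider the RST from $s$ that always takes such a step
and stops only at normal forms, where $h$ is $0$. For every $d$, the number $h(s)$
is the sum of $p_v\,h(t_v)$ over the nodes $v$ of depth $d$. This is at most the
probability of reaching depth $d$, which tends to $0$ if $s$ is AST.\qed
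\end{proof}

\begin{proof}[of Thm.~\ref{thm:AST}]
Every RST of a component is an RST of the union, which proves ``only if''. For
``if'', we show by induction on the rank $n$ that every term $t$ is AST. This is
clear for variables. By symmetry, let $t$ be black, and let $\FT$ be an RST starting
with $t$. All its terms are in $M_n$. We call a node a \emph{top node} if its step is
a top step.

We apply Lemma~\ref{lem:stutter} with $\PP=\PP_1$ and $\varphi(v)=\pr{t_v}$, where $N$
consists of the nodes for which the second alternative of Lemma~\ref{lem:proj} holds.
Since $\PP_1$ is AST, almost all paths contain only finitely many top nodes.

Now fix a node $v$. Let $\FT_v$ be the subtree at $v$, with normalized probabilities,
in which all top nodes are turned into leaves. Let $\omega_1,\dots,\omega_k$ be the
positions of the maximal non-black subterms of $t_v$. (If $t_v$ is not black, then
$k=1$ and $\omega_1=\varepsilon$.) A step in the black context around them would be a
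top step. So this context never changes in $\FT_v$, and every step of $\FT_v$ is at or
below some $\omega_i$.

The term $t_v|_{\omega_i}$ has rank less than $n$, so it is AST by the induction
hypothesis. We apply Lemma~\ref{lem:stutter} to $\FT_v$ with $\PP=\PP_1\uplus\PP_2$ and
$\varphi(w)=t_w|_{\omega_i}$. It shows that almost all paths of $\FT_v$ have only
finitely many steps at or below $\omega_i$. As this holds for each $i$, almost all
paths of $\FT_v$ are finite.

Every infinite path of $\FT$ with finitely many top nodes ends in an infinite path
of some $\FT_v$. There are only countably many nodes $v$, so these paths form a null
set as well. Hence, almost all paths of $\FT$ are finite.\qed
\end{proof}

\subsection{Abbreviations}

\begin{lemma}[Abbreviation Lemma]\label{lem:abbr}
Let $\SSS$ be a left-linear complete TRS, and let $\SSS'$ extend it by an
abbreviation $\sy d(x_1,\dots,x_k)\to r$. Then $\SSS'$ is left-linear and complete.
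If $\SSS$ is SC, then so is $\SSS'$.
\end{lemma}

\begin{proof}
Let $\widehat t$ be the normal form of $t$ w.r.t.\ the $\sy d$-rule, which is complete
on its own. Each position of $t$ has a non-empty set of \emph{copies} in $\widehat t$.
The only copy of $\varepsilon$ is $\varepsilon$. If $\chi$ is a copy of $\tau$ in
$\widehat{t_i}$, then the corresponding copies of the position $i.\tau$ of
$f(t_1,\dots,t_m)$ are $i.\chi$ if $f\ne\sy d$, and all $\rho.\chi$ with $r|_\rho=x_i$ if
$f=\sy d$. Distinct copies of one position are parallel, and so are copies of
parallel positions.

A $\sy d$-step does not change $\widehat t$. An $\SSS$-step $t\to t'$ at $\omega$ gives
$\widehat t\to_\SSS^+\widehat{t'}$ by contracting all copies of $\omega$. This yields
termination of $\SSS'$, and together with $t\to^*\widehat t$ it yields confluence.

Moreover, let $(t,\pi)\leadsto(t',\pi')$. For both kinds of steps, every copy $\chi'$
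of $\pi'$ satisfies $(\widehat t,\chi)\leadsto^*(\widehat{t'},\chi')$ in $\SSS$ for some copy
$\chi$ of $\pi$. By backward induction, every $\SSS'$-exposable position of $t$ has an
$\SSS$-exposable copy in $\widehat t$. So $\SSS'$ is SC if $\SSS$ is.\qed
\end{proof}

\begin{proof}[of Thm.~\ref{thm:char}]
Statement (a) implies (b) by Lemma~\ref{lem:abbr} and Thm.~\ref{thm:AST}. Statement
(b) implies (c) by Thm.~\ref{thm:R} and Lemma~\ref{lem:examples}(c).

Finally, assume that (a) fails, and let $\pi,\tau\in X(t)$ be parallel. Then
$t\to^*t|_\pi$ and $t\to^*t|_\tau$. So by confluence, these two subterms have a common
reduct $u$. We rewrite both of them to $u$ inside $t$. By Lemma~\ref{lem:persist},
$\pi$ and $\tau$ remain exposable in $t'=t[u]_\pi[u]_\tau$.

Let $x$ be a fresh variable, let $r=t[x]_\pi[x]_\tau$, and let $y_1,\dots,y_m$ be the
other variables of $r$. Extend $\SSS$ to $\SSS'$ by the abbreviation
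$\sy d(x,y_1,\dots,y_m)\to r$. In the step $\sy d(u,y_1,\dots,y_m)\to t'$, the position
$1$ has the descendants $\pi$ and $\tau$. So $\SSS'$ has a fork, and (c) fails by
Lemma~\ref{lem:fork}.\qed
\end{proof}

\end{document}
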